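\documentclass[notitlepage,11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\mstar{{2_m^*}}
\def\one{\mathbf{1}}
\def\proof{\noindent{\textbf{Proof. }}}
\def\QED{\hfill {$\square$}\goodbreak \medskip}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}

\begin{document}

\title{Pohozaev's theorem fails for Navier Laplacians\\ of order $m>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Pohozaev's nonexistence theorem for star-shaped domains extends to the
$m$-th power of the Dirichlet Laplacian if and only if $m\le1$. For every real
$m\in(1,\frac n2)$ and every $q>2$, including the critical and all supercritical exponents,
we construct smooth strictly star-shaped domains, uniformly close to a ball, in which
$(-\Delta_\Omega)^m_Nu=|u|^{q-2}u$ has as many bounded solutions as we wish. This covers the
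biharmonic and polyharmonic equations with Navier boundary conditions. The solutions persist
under small Brezis--Nirenberg perturbations of either sign.

\medskip
\footnotesize
\noindent
\textbf{2020 Mathematics Subject Classification:} 35J40; 35B33; 35R11.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$ be a smooth bounded domain. We write $A_\Omega$ for the operator
$-\Delta$ in $L_2(\Omega)$ with zero boundary values, and $\lambda_j$, $\varphi_j$ for its
eigenvalues and orthonormal eigenfunctions. In the terminology of Musina and Nazarov \cite{MN3},
the {\em Navier Laplacian} of real order $m>0$ is the spectral power
$(-\Delta_\Omega)^m_N=A_\Omega^m$, with quadratic form
$$
Q^N_{m,\Omega}[u]=\sum\nolimits_j\lambda_j^m|(u,\varphi_j)|^2 .
$$
For $m\in\mathbb N$ this is the polyharmonic operator with the conditions
$u=\Delta u=\dots=\Delta^{m-1}u=0$ on $\partial\Omega$. The {\em Dirichlet Laplacian of order $m$},
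denoted by $(-\Delta_\Omega)^m_D$, is obtained instead by restricting the Fourier multiplier
$|\xi|^{2m}$ to functions supported in $\overline\Omega$.

We assume that $0\in\Omega$ and study the equations
\begin{gather}
\label{P1}
(-\Delta_{\Omega})^m_Nu=\lambda(-\Delta_{\Omega})^s_N u+|u|^{q-2}u\quad\text{in }\Omega,\\
\label{P2}
(-\Delta_{\Omega})^m_Nu=\lambda|x|^{-2s} u+|u|^{q-2}u\quad\text{in }\Omega,
\end{gather}
with $0\le s<m<\frac n2$ and $q>2$. Solutions are understood in the weak sense, in
${\rm Dom}(Q^N_{m,\Omega})$. For the critical exponent $q=\mstar:=\frac{2n}{n-2m}$, ground states
were found in \cite{MN3} for all small $\lambda>0$ provided $s\ge2m-\frac n2$. This extends the
theorem of Brezis and Nirenberg \cite{BN}. The starting point of that whole theory is that, for
$m=1$, the unperturbed equation
\begin{equation}\label{P0}
(-\Delta_{\Omega})^m_Nu=|u|^{q-2}u\quad\text{in }\Omega
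\end{equation}
may have no nontrivial solution at all. Recall that $\Omega$ is {\em star-shaped} if
$x\cdot{\bf n}\ge0$ on $\partial\Omega$, where ${\bf n}$ is the exterior normal, and
{\em strictly star-shaped} if $x\cdot{\bf n}>0$.

\begin{Proposition}\label{P:Poh}
{\rm (Pohozaev \cite{Po}, with unique continuation in the critical case).}
Let $m=1$, $n\ge3$, $q\ge 2^*_1$, and let $\Omega$ be star-shaped. Then $u=0$ is the only bounded
solution of (\ref{P0}).
\end{Proposition}

For $(-\Delta_\Omega)^m_D$ and $q>\mstar$ the same conclusion holds in every order, by results of
Pucci and Serrin \cite{PS} and of Ros-Oton and Serra \cite{RS1,RS2}. For Navier Laplacians with
$0<m<1$, Pohozaev identities and nonexistence theorems can be found in \cite{Tan,BCPS} and in the
recent papers \cite{BBGT,Res}.

For Navier Laplacians with $m>1$ much less is known. The identities of Mitidieri \cite{Mi} and
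van der Vorst \cite{vdV} exclude {\em positive} solutions in the integer case. Radial solutions were
treated by Lazzo and Schmidt \cite{LS}. To the best of our knowledge, it has remained open whether
Proposition \ref{P:Poh} holds without such restrictions, even for $m=2$; see \cite{LS} and
\cite[Chapter 7]{GGS} for accounts of the problem. In the opposite direction, Gazzola, Grunau and
Squassina \cite{GGSq} solved the critical biharmonic equation in certain contractible domains,
obtained by small-capacity perturbations of domains with nontrivial topology. Compare with
\cite{Pa} for $m=1$.

Our main result shows that the answer is negative for every $m>1$, in every dimension $n>2m$, and
for every exponent.

\begin{Theorem}\label{T:main}
Let $1<m<\frac n2$, $0\le s<m$ and $q>2$. There is $\lambda_0=\lambda_0(n,m,s)>0$ with the
following property. For any $\kappa\in(0,1)$ and $J\in\mathbb N$ there exists a strictly star-shaped
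domain $\Omega$ of class ${\cal C}^\infty$,
$$
B_{1-\kappa}\subset\Omega\subset B_{1+\kappa},
$$
such that for every $\lambda\in[-\lambda_0,\lambda_0]$ each of the equations (\ref{P1}), (\ref{P2})
has at least $J$ distinct pairs $\pm u$ of bounded sign-changing solutions.
\end{Theorem}

For instance, for any $n\ge5$ and any $q\ge\frac{2n}{n-4}$ the problem
$$
\Delta^2u=|u|^{q-2}u\quad\text{in }\Omega,\qquad u=\Delta u=0\quad\text{on }\partial\Omega
$$
has nontrivial classical solutions in some smooth strictly star-shaped domain. If
$q>\frac{2n}{n-4}$, the same equation with $u=|\nabla u|=0$ on $\partial\Omega$ has none.
Our domains depend on $m$ and $q$ and are not convex. We do not know whether such solutions exist
in the ball itself.

Theorem \ref{T:main} is proved in Section \ref{S:proof}. The mechanism is easiest to see for $m=2$.
There the boundary term in the Pohozaev identity is the integral of
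$\partial_{\bf n}u\,\partial_{\bf n}v\,(x\cdot{\bf n})$ with $v=-\Delta u$, so we need a place where
$u$ and $v$ have opposite signs. In a thin channel, at distance $T\gg1$ from a positive bump, one has
$u\sim Te^{-T}$ but $v\sim e^{-T}$. Near that place we put a negative bump behind an almost
impermeable screen, which reduces both its contributions to the intermediate size $T^{1/2}e^{-T}$.
Then $u>0>v$. The screen is a grid of radial wires, so it is compatible with star-shapedness.

Two of our tools come from elsewhere. We minimize a dual functional under a nodal Nehari-type
constraint, in the spirit of \cite{BSRT,AN}. The replacement of a potential by thin wires is the
screening effect of \cite{RT,CM}, and we use the test functions of \cite{CM}.

In Section \ref{S:Poh} we complete the picture and obtain the following dichotomy.

\begin{Theorem}\label{T:iff}
Let $0<m<\frac n2$ and $q\ge\mstar$. Equation (\ref{P0}) has no nontrivial bounded solution in any
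smooth star-shaped domain if and only if $m\le1$.
\end{Theorem}

We close with some notation. $B_R$ is the open ball of radius $R$ about the origin, $\one_E$ is the
indicator of $E$, and $u_\pm=\max\{\pm u,0\}$. The letters $C$ and $c$ denote positive constants that
may change from line to line, while $c_0,c_1,\dots$ keep their values. We write $f\asymp g$ if
$cg\le f\le Cg$.

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

In this section $m>1$, hence $n\ge3$, and $p=\frac q{q-1}\in(1,2)$. We constantly use the formula
\begin{equation}\label{semi}
A^{-\mu}=\frac1{\Gamma(\mu)}\int_0^\infty\tau^{\mu-1}e^{-\tau A}\,d\tau,\qquad\mu>0,
\end{equation}
and the following fact.

\smallskip\noindent
{\bf (L)} {\em Let $k_j,k\ge0$ on $(0,\infty)$. Assume that
$\int e^{-z\tau}k_j\,d\tau\to\int e^{-z\tau}k\,d\tau<\infty$ for all $z>0$ and that
$\int\tau^mk_j\,d\tau\le C$. Then $\int\tau^{m-1}k_j\,d\tau\to\int\tau^{m-1}k\,d\tau$.}

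\smallskip\noindent
Indeed, $k_j\,d\tau\to k\,d\tau$ vaguely on $[0,\infty)$ by the continuity theorem for Laplace
transforms \cite[XIII.1]{Fe}, and the moment bound controls the tails.

\bigskip\noindent
{\bf Step 1. Ground states in a strip.} Let $S=\R\times(0,\pi)$, with coordinates $(t,y)$, and let
$E_\tau(t)=(4\pi\tau)^{-1/2}e^{-t^2/4\tau}$. For fixed $\mu\ge1$ the Laplace method gives
\begin{equation}\label{Lap}
\int_1^\infty\tau^{\mu-1}e^{-\tau}E_\tau(t)\,d\tau\asymp(1+|t|)^{\mu-1}e^{-|t|}.
\end{equation}
The kernel of $e^{-\tau A_S}$ equals $\frac2\pi E_\tau(t-t')\sum_je^{-j^2\tau}\sin jy\sin jy'$. It
does not exceed $C(1+\tau^{-1/2})e^{-\tau}E_\tau(t-t')$. Since $m>1$, the kernel of $A_S^{-m}$
therefore satisfies
\begin{equation}\label{ker}
0<A_S^{-m}(t,y;t',y')\le C(1+|t-t'|)^{m-1}e^{-|t-t'|}.
\end{equation}
In particular,
$$
\Lambda:=\sup\{(F,A_S^{-m}F)\,:\,\|F\|_{L_p(S)}\le1\}
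$$
is finite. Let ${\cal M}$ be the set of nonnegative maximizers. We will need neither their uniqueness
nor their nondegeneracy. For nonnegative $f,g\in L_2(S)$ put
$\gamma_\tau f(t)=\partial_y(e^{-\tau A_S}f)(t,0)\ge0$ and
$$
\rho[f,g](t)=\frac1{\Gamma(m)}\int_0^\infty\!\!\int_0^\infty(\tau+\sigma)^{m-1}
\gamma_\tau f(t)\,\gamma_\sigma g(t)\,d\tau d\sigma .
$$

\begin{Lemma}\label{L:gs}
The set ${\cal M}$ is not empty. Every $F\in{\cal M}$ has a barycenter
$\mathfrak t(F)=\int_StF\big/\int_SF$, and $F\le Ce^{-\nu|t-\mathfrak t(F)|}$ with some $\nu>1$.
If $F_1,F_2\in{\cal M}$ have barycenters $t_1,t_2$, then
\begin{equation}\label{rho}
\rho[F_1,F_2](t)\asymp(1+|t-t_1|+|t-t_2|)^{m-1}e^{-|t-t_1|-|t-t_2|}.
\end{equation}
All constants depend only on $m$ and $q$.
\end{Lemma}

\proof
By duality, $\Lambda^{-1}=\inf\{Q^N_{m,S}[U]:\|U\|_{L_q}=1\}$. Minimizers $U$ correspond to
maximizers $F$ via $F=|U|^{q-2}U$, $\Lambda U=A_S^{-m}F$. The form domain is embedded in $H^1_0(S)$,
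and $S$ is two-dimensional. Thus the vanishing lemma of Lions \cite{Li} and the Brezis--Lieb lemma
\cite{BL} show in the usual way that minimizing sequences are precompact up to translations in $t$.
If $F$ is a maximizer, so is $|F|$. Hence ${\cal M}\ne\emptyset$, every $F\in{\cal M}$ satisfies
\begin{equation}\label{EL}
F=(\Lambda^{-1}A_S^{-m}F)^{q-1},
\end{equation}
and the set of $F\in{\cal M}$ normalized by $\int_{\{t<0\}}F^p=\frac12$ is compact in $L_p$.

By (\ref{ker}), on this compact set the functions $A_S^{-m}F$ are uniformly bounded and tend to zero
uniformly as $|t|\to\infty$. Fix $\nu'\in(\frac1{q-1},1)$, and choose $c_1$ such that
$A_S^{-m}1\le c_1$ and $A_S^{-m}e^{-\nu'|t|}\le c_1e^{-\nu'|t|}$. As $q>2$, (\ref{EL}) yields
$F\le\frac1{2c_1}A_S^{-m}F+Ce^{-\nu'|t|}$. Iterating, we get $F\le Ce^{-\nu'|t|}$. Then (\ref{EL})
gives $F\le Ce^{-\nu|t|}$ with $\nu=(q-1)\nu'>1$. Also $\int F\ge c\int F^p=c$. So the barycenters of
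the normalized maximizers are bounded, and the decay estimate follows.

Since $(\tau+\sigma)^{m-1}\asymp\tau^{m-1}+\sigma^{m-1}$, to prove (\ref{rho}) it suffices to check
that
\begin{equation}\label{tail}
\int_0^\infty\tau^{\mu-1}\gamma_\tau F(t)\,d\tau\asymp(1+|t|)^{\mu-1}e^{-|t|}
\qquad\text{if }\ \mathfrak t(F)=0,\quad\mu\in\{1,m\}.
\end{equation}
We have $\gamma_\tau F(t)=\int_SE_\tau(t-t')e_\tau(y)F(t',y)\,dt'dy$, where
$e_\tau(y)=\frac2\pi\sum_jje^{-j^2\tau}\sin jy\ge0$. Because $\int_0^\pi e_\tau\,dy\le C\tau^{-1/2}$,
the interval $\tau\le1$ contributes at most $Ce^{-\nu|t|}$ to (\ref{tail}). For $\tau\ge1$ the
inequality $|\sin jy|\le j\sin y$ gives $e_\tau(y)\asymp e^{-\tau}\sin y$. So the remaining part is
comparable with the convolution of (\ref{Lap}) and $\int_0^\pi F(\cdot,y)\sin y\,dy$. The last
function is at most $Ce^{-\nu|t|}$, and its integral over a fixed bounded interval is at least $c$.
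This proves (\ref{tail}).
\QED

\noindent
{\bf Step 2. A trap for two ground states.} Given $b\ge1$ and $L_1,L_2>0$, we define a symmetric
$2\times2$ matrix $N(t)$ by
\begin{equation}\label{N}
N(t)\psi\cdot\psi=
\begin{cases}
2\psi_1^2+\frac1b(\psi_1+\psi_2)^2,& t<0,\\[2pt]
\one_{\{t<L_1\}}\psi_1^2+\frac1{b+1}\one_{\{t<L_2\}}\psi_2^2,& t\ge0 .
\end{cases}
\end{equation}
For $F_1,F_2\in{\cal M}$ we write $\rho_{ij}=\rho[F_i,F_j]$ and
$$
\Psi(F_1,F_2)=-\int_\R\big(N_{11}\rho_{11}-2N_{12}\rho_{12}+N_{22}\rho_{22}\big)\,dt .
$$
The next lemma is the point where the assumption $m>1$ is decisive.

\begin{Lemma}\label{L:trap}
One can choose $b,L_1,L_2$ and compact intervals $I_1,I_2$ so that the following holds. Let
$F_1,F_2\in{\cal M}$, and let $F_i^\circ$ be the translate of $F_i$ with barycenter at the midpoint
of $I_i$. If $(\mathfrak t(F_1),\mathfrak t(F_2))\in\partial(I_1\times I_2)$, then
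$\Psi(F_1,F_2)>\Psi(F_1^\circ,F_2^\circ)$.
\end{Lemma}

\proof
We have $\Psi=-\int_\R\rho_{11}-\frac1{b+1}\int_\R\rho_{22}+\Psi'-\Psi''$, where
\begin{align*}
\Psi'&=\frac2b\int_{-\infty}^0\rho_{12}+\int_{L_1}^\infty\rho_{11}
+\frac1{b+1}\int_{L_2}^\infty\rho_{22},\\
\Psi''&=\Big(1+\frac1b\Big)\int_{-\infty}^0\rho_{11}+\frac1{b(b+1)}\int_{-\infty}^0\rho_{22}.
\end{align*}
The two integrals over $\R$ do not change when $F_1$ and $F_2$ are translated. Take $d>0$ and a much
larger $T$, and set
$$
I_1=[T-d,T+d],\quad I_2=[0,2d],\quad b=T^{-\frac{m-1}2}e^T,\quad X=T^{\frac{3(m-1)}2}e^{-2T-d}.
$$
Let $L_1=T+d_1$ and $L_2=d+d_2$, where $d_1,d_2$ are the largest roots of
$$
d_1^{m-1}e^{-2d_1}=X,\qquad d_2^{m-1}e^{-2d_2}=(b+1)X .
$$
Both right-hand sides tend to zero as $T\to\infty$, so $d_1,d_2\to\infty$.

Write $\mathfrak t(F_1)=T+\xi_1$ and $\mathfrak t(F_2)=d+\xi_2$, with $|\xi_i|\le d$. For
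$T\ge T(d)$, estimate (\ref{rho}) gives
$$
\Psi'\asymp X\big(e^{-\xi_1-\xi_2}+e^{2\xi_1}+e^{2\xi_2}\big),\qquad
0\le\Psi''\le CT^{m-1}e^{-2T+2d}=Ce^{3d}\,T^{-\frac{m-1}2}X,
$$
with constants independent of $d$ and $T$. If $\max|\xi_i|=d$, then one of the numbers
$-\xi_1-\xi_2$, $2\xi_1$, $2\xi_2$ is at least $2d/3$. Therefore
$$
\Psi(F_1,F_2)-\Psi(F_1^\circ,F_2^\circ)\ge X\big(ce^{2d/3}-C-Ce^{3d}\,T^{-\frac{m-1}2}\big).
$$
This is positive if we first fix $d$ large and then $T$ large.
\QED

From now on $b,L_1,L_2,I_1,I_2$ are fixed.

\bigskip\noindent
{\bf Step 3. Two strips joined by a thin layer.} For $0<\eps<1$ let
$\Pi_\eps=\R\times(-\pi,\pi+2\eps)$. We remove three slits, all running towards $t=+\infty$:
$$
D_\eps=\Pi_\eps\setminus\big(\{t\ge0,\,y=\eps\}\cup\{t\ge L_1,\,y=2\eps\}\cup\{t\ge L_2,\,y=0\}\big).
$$
Let $A_\eps$ be the operator in $L_2(\Pi_\eps)$ generated by the form
$$
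\mathfrak a_\eps[v]=\int_{D_\eps}|\nabla v|^2\,dtdy+\frac b\eps\int_\R v(t,0)^2\,dt,
\qquad v\in H^1_0(D_\eps).
$$
The width of $\Pi_\eps$ gives $A_\eps\ge\frac18$. The set $\Pi_\eps$ consists of the layer
$0\le y\le2\eps$ and two copies of $S$. Accordingly, to a function $f$ on $\Pi_\eps$ we associate
$$
f^1(t,y)=f(t,2\eps+y),\qquad f^2(t,y)=f(t,-y),\qquad(t,y)\in S .
$$

\begin{Lemma}\label{L:layer}
Let $\eps\to0$, and let $0\le f_\eps,g_\eps\le Ce^{-|t|/32}$ on $\Pi_\eps$. Then the quotient
$$
\frac1\eps\Big((f_\eps,A_\eps^{-m}g_\eps)-\sum_{i=1}^2(f_\eps^i,A_S^{-m}g_\eps^i)\Big)
$$
is bounded. If $f^i_\eps\to f^i$ and $g^i_\eps\to g^i$ in $L_2(S)$, it converges to
$\sum_{i,j}\int_\R N_{ij}\,\rho[f^i,g^j]\,dt$.
\end{Lemma}

\proof
The integral of $v^2$ over the layer is at most $C\eps^2\mathfrak a_\eps[v]$, and
$\mathfrak a_\eps[A_\eps^{-m}g]\le C\|g\|_{L_2}^2$. So the parts of $f_\eps,g_\eps$ in the layer
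contribute $O(\eps^{3/2})$ to $(f_\eps,A_\eps^{-m}g_\eps)$. We may thus consider only functions $f$
vanishing in the layer. We identify them with pairs $(f^1,f^2)$ and put $A_0=A_S\oplus A_S$.

Let $z>-\frac18$ and $U=(A_0+z)^{-1}f$. Extended by zero to the layer, $U$ belongs to
$H^1_0(D_\eps)$. Put $\psi_i=\partial_yU^i(\cdot,0)$, so that
$\|\psi\|_{L_2(\R)}\le C(z)\|f\|_{L_2}$. In the variational formula for $(f,(A_\eps+z)^{-1}f)$ we
write the competitors as $U+v$. Integration by parts gives
\begin{multline}\label{var}
(f,(A_\eps+z)^{-1}f)-(f,(A_0+z)^{-1}f)\\
=\sup_{v\in H^1_0(D_\eps)}\Big\{2\int_\R\big(\psi_1v(t,2\eps)+\psi_2v(t,0)\big)dt
-\mathfrak a_\eps[v]-z\|v\|_{L_2}^2\Big\}.
\end{multline}
A direct computation shows that the matrix (\ref{N}) satisfies
\begin{equation}\label{cell}
N(t)\psi\cdot\psi=\max_V\Big\{2\psi_1V(2)+2\psi_2V(0)-\int_0^2|V'|^2-bV(0)^2\Big\}.
\end{equation}
Here $V\in H^1(0,2)$ is subject to $V(1)=0$ if $t\ge0$, to $V(2)=0$ if $t\ge L_1$, and to $V(0)=0$ if
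$t\ge L_2$.

Apply (\ref{cell}) to $V=\eps^{-1}v(t,\eps\,\cdot)$. We see that (\ref{var}) does not exceed
$\eps\int N\psi\cdot\psi$ if $z\ge0$. For $z=-\frac1{16}$ it does not exceed twice this quantity,
because $\mathfrak a_\eps[v]-\frac1{16}\|v\|^2_{L_2}\ge\frac12\mathfrak a_\eps[v]$.

For a lower bound, take $\widetilde\psi\in{\cal C}_0^\infty(\R\setminus\{0,L_1,L_2\};\R^2)$, and let
$V(t,\cdot)$ be the maximizer in (\ref{cell}) for $\widetilde\psi(t)$. Put $v=\eps V(t,y/\eps)$ in the
layer. In the strips put $v^1=\eps V(t,2)(1-y/\pi)$ and $v^2=\eps V(t,0)(1-y/\pi)$. Then the braces
in (\ref{var}) equal
$\eps\int(2N\widetilde\psi\cdot\psi-N\widetilde\psi\cdot\widetilde\psi)+O(\eps^2)$. Letting
$\widetilde\psi\to\psi$, we conclude that (\ref{var}) is $\eps\int N\psi\cdot\psi+o(\eps)$ for
$z\ge0$.

Now fix nonnegative $f,g\in L_2(S)^2$ and set
$$
k_\eps(\tau)=\frac{(f,e^{-\tau A_\eps}g)-(f,e^{-\tau A_0}g)}\eps,\qquad
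k(\tau)=\sum_{i,j}\int_\R N_{ij}\int_0^\tau\gamma_\sigma f^i\,\gamma_{\tau-\sigma}g^j\,d\sigma dt .
$$
We have $k_\eps\ge0$, since $A_0$ arises from $A_\eps$ by imposing additional Dirichlet conditions.
Note that $\psi_i=\int_0^\infty e^{-z\tau}\gamma_\tau f^i\,d\tau$. By polarization, the above
estimates say that the Laplace transform of $k_\eps$ converges to that of $k$, and that
$\int e^{\tau/16}k_\eps\,d\tau\le C\|f\|_{L_2}\|g\|_{L_2}$. By (\ref{semi}), the quotient in the
lemma is therefore a bilinear form on $L_2(S)^2$ bounded uniformly in $\eps$. By (L), it has the
stated limit for fixed nonnegative $f,g$. The lemma follows.
\QED

\noindent
{\bf Step 4. The domain.} Let $\eps$ be fixed, and let $R$ be a large integer. We work in a domain of
size $R$ and rescale at the end. Write points of $\R^n=\R^2\times\R^{n-2}$ as
$$
x=(r\cos\vartheta\,e^{i\phi},\ r\sin\vartheta\,\Theta),\qquad
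\vartheta\in[0,\tfrac\pi2],\quad\Theta\in\mathbb S^{n-3}.
$$
Let $G$ be the group generated by $O(n-2)$ and the rotation $\phi\mapsto\phi+2\pi/R^2$. Fix distinct
angles $\vartheta_1,\dots,\vartheta_J\in(0,\frac\pi2)$. For each $l$ introduce the coordinates
$$
t=r-R,\qquad y=R(\vartheta-\vartheta_l),\qquad\zeta=R\phi\cos\vartheta_l
$$
and the {\em fin} ${\cal F}_l=\{x:\ -\sqrt R\le t<\sqrt R,\ (t,y)\in\Pi_\eps\}$. For large $R$ the
fins are disjoint. On ${\cal F}_l$, the $G$-invariant functions are the functions of $(t,y,\zeta)$
with period $\delta=2\pi R^{-1}\cos\vartheta_l$ in $\zeta$. Let $\varrho$ be the distance from
$(y,\zeta)$ to $\{0\}\times\delta\mathbb Z$, and put
$$
\beta=\frac b\eps,\qquad\delta_0=\frac\delta2\,e^{-\frac{2\pi}{\beta\delta}},\qquad
w(y,\zeta)=\min\Big\{1,\ \frac{\beta\delta}{2\pi}\Big(\ln\frac\varrho{\delta_0}\Big)_+\Big\}.
$$
Thus $w=0$ on the {\em wires} $\{\varrho\le\delta_0\}$, and $w=1$ for $\varrho\ge\delta/2$. Consider
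the open set
$$
\Omega'=B_{R-\sqrt R}\ \cup\ \bigcup_l\{x\in{\cal F}_l:\ (t,y)\in D_\eps,\ w>0\}
$$
and its compact subset
$$
{\cal Z}=\overline B_{R-2\sqrt R}\ \cup\ \bigcup_l\Big\{x\in{\cal F}_l:\ |t|\le\tfrac{\sqrt R}2,\ \
{\rm dist}\big((t,y),\R^2\setminus D_\eps\big)\ge\tfrac1R,\ \ w\ge\tfrac1R\Big\}.
$$

All slits and wires run radially outwards. Hence $\Omega'=\{|x|<r'(x/|x|)\}$ with a lower
semicontinuous function $r'$. The function $r''(e)=\max\{r:re\in{\cal Z}\}$, $|e|=1$, is upper
semicontinuous, and $r''<r'$. A partition of unity followed by averaging over $G$ yields a smooth
$G$-invariant function $r_*$ with $r''<r_*<r'$. We put
$$
\Omega=\{|x|<r_*(x/|x|)\}.
$$
This domain is smooth, strictly star-shaped and $G$-invariant, and
${\cal Z}\subset\Omega\subset\Omega'\subset B_{R+\sqrt R}$.

Fix one fin ${\cal F}={\cal F}_l$. Functions on $\Omega$ are extended by zero. We use the normalized
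scalar product
$$
\langle f,g\rangle=\frac1{\cal V}\int_\Omega fg\,dx,
$$
where ${\cal V}$ is the $(n-2)$-dimensional volume of $\{r=R,\ \vartheta=\vartheta_l\}$. Note that
$\langle1,1\rangle\le CR^2$. For $G$-invariant functions on ${\cal F}$, with $\zeta$ running over one
period,
\begin{equation}\label{flat}
\frac{dx}{\cal V}=\big(1+O(R^{-\frac12})\big)\,dt\,dy\,\frac{d\zeta}\delta,\qquad
|\nabla v|^2=\big(1+O(R^{-\frac12})\big)(v_t^2+v_y^2+v_\zeta^2).
\end{equation}
For a $G$-invariant $f$ we denote by $\bar f(t,y)$ the mean value of $f\one_{\cal F}$ in $\zeta$. We
regard it as a function on $\Pi_\eps$ vanishing for $|t|>\sqrt R$.

Next we introduce a barrier. The function $h_0=\cos\frac y4\big/\cosh\frac t8$ satisfies
$\frac14e^{-|t|/8}\le h_0\le2e^{-|t|/8}$ on $\Pi_\eps$. Let $\chi$ be a smooth function with values
in $[0,1]$, equal to $0$ on $(-\infty,-\frac34]$ and to $1$ on $[-\frac12,\infty)$. Put
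$h=\chi(t/\sqrt R)h_0$ in $\Omega\cap{\cal F}$ and $h=0$ in the rest of $\Omega$. Then $h$ is smooth
in $\overline\Omega$. Finally, set
$$
\eta=e^{-\sqrt R/32},\qquad\omega=Mh+\eta .
$$
The constant $M\ge1$, independent of $\eps$ and $R$, will be fixed in Step 5. Clearly,
$\bar\omega\le3Me^{-|t|/32}$.

To treat (\ref{P1}) and (\ref{P2}) together we define, respectively,
$$
Pu=R^{2s-2m}A_\Omega^{s-m}u\qquad\text{or}\qquad Pu=R^{2s-2m}A_\Omega^{-m}(|x|^{-2s}u).
$$
In both cases $P$ preserves positivity. Comparison with $2e^{-\tau/4R^2}\cos\frac{x_1}{2R}$ gives
\begin{equation}\label{one}
e^{-\tau A_\Omega}1\le2e^{-\tau/4R^2},\qquad A_\Omega^{-\mu}1\le2(2R)^{2\mu}.
\end{equation}
Moreover, the kernel of $A_\Omega^{-m}$ is dominated by the Riesz kernel $C|x-x'|^{2m-n}$. Since
$s<m<\frac n2$, in both cases $P1\le c_0=c_0(n,m,s)$. We put $\lambda_0=1/(4c_0)$ and, for
$|\lambda|\le\lambda_0$,
$$
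K=(I-\lambda P)^{-1}A_\Omega^{-m}=\sum_{i\ge0}(\lambda P)^iA_\Omega^{-m}.
$$
This operator acts in $L_\infty(\Omega)$, is symmetric and commutes with $G$. Like $A_\Omega^{-m}$,
it maps weak-$*$ convergent sequences to uniformly convergent ones.

Our aim is to find a bounded sign-changing function $u$ such that
\begin{equation}\label{fix}
u=K(|u|^{q-2}u),\qquad\text{that is,}\qquad u=\lambda Pu+A_\Omega^{-m}(|u|^{q-2}u).
\end{equation}
Such a function belongs to ${\rm Dom}(Q^N_{m,\Omega})$. In the first case this follows by iterating
(\ref{fix}). In the second case it follows from $|x|^{-2s}\in L_{2n/(n+2m)}(\Omega)$ and the
Hardy--Littlewood--Sobolev inequality. Hence $R^{\frac{2m}{q-2}}u(Rx)$ solves (\ref{P1}),
respectively (\ref{P2}), in the domain $R^{-1}\Omega$. For large $R$ this domain lies between
$B_{1-\kappa}$ and $B_{1+\kappa}$.

\begin{Lemma}\label{L:bar}
For large $R$, any $\mu>0$ and any $f$ with $|f|\le\omega$,
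\begin{equation}\label{bar}
A_\Omega^{-\mu}\omega\le C(\mu)M(h+R^{2\mu}\eta),\qquad
|Kf-A_\Omega^{-m}f|\le CM(R^{2s-2m}h+R^{2m}\eta).
\end{equation}
The constants do not depend on $\eps$, $R$, $\lambda$.
\end{Lemma}

\proof
We have $-(\partial_t^2+\partial_y^2)h_0\ge(\frac1{16}-\frac1{64})h_0$. On functions of $(t,y)$, the
coefficients of $\Delta$ differ from those of $\partial_t^2+\partial_y^2$ by $O(R^{-1/2})$. Where
$\chi$ is not constant, $h_0\le2\eta^2$. Hence $-\Delta h\ge\frac1{32}h-C\eta^2$ in $\Omega$, and the
parabolic maximum principle gives $e^{-\tau A_\Omega}h\le e^{-\tau/32}h+C\eta^2$. Together with
(\ref{one}) this implies
$$
e^{-\tau A_\Omega}h\le e^{-\tau/32}h+C\eta\,e^{-\tau/8R^2},\qquad
A_\Omega^{-\mu}h\le C(\mu)(h+R^{2\mu}\eta).
$$
The first estimate in (\ref{bar}) follows.

Since $|x|\ge R/2$ on the support of $h$, we also get $Ph\le C(R^{2s-2m}h+\eta)$ in both cases. So
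for $H=h+R^{2m}\eta$ and large $R$,
$$
|\lambda|PH\le CR^{2s-2m}h+\tfrac12R^{2m}\eta\le\tfrac12H .
$$
Thus $\sum_{i\ge1}(|\lambda|P)^iH\le2|\lambda|PH$. As $|A_\Omega^{-m}f|\le CMH$, the second estimate
follows.
\QED

\begin{Lemma}\label{L:hom}
For fixed $\eps$ and $R\to\infty$,
$$
\langle f,Kg\rangle-(\bar f,A_\eps^{-m}\bar g)\to0,
$$
uniformly with respect to $|\lambda|\le\lambda_0$ and to $G$-invariant $f,g$ with
$0\le f,g\le\omega$.
\end{Lemma}

\proof
By (\ref{bar}) we can replace $K$ with $A_\Omega^{-m}$. It suffices to consider sequences $f_R,g_R$
such that $\bar f_R\rightharpoonup f$ and $\bar g_R\rightharpoonup g$ in $L_2(\Pi_\eps)$. Rellich's
theorem and the uniform exponential decay give
$(\bar f_R,A_\eps^{-m}\bar g_R)\to(f,A_\eps^{-m}g)$.

Fix $z>0$ and let $v_R=(A_\Omega+z)^{-1}g_R$. This function is $G$-invariant, and
$\langle|\nabla v_R|^2+v_R^2,1\rangle\le C$. Consider it on ${\cal F}$ as a function of
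$(t,y,\zeta)$. Along a subsequence it converges, on bounded sets, weakly in $H^1$ and strongly in
$L_2$. The limit $v$ does not depend on $\zeta$, because $\delta\to0$. It belongs to $H^1_0(D_\eps)$,
because $\bar v_R$ does after a cutoff in $t$.

Take $\psi\in{\cal C}_0^\infty(D_\eps)$. For large $R$ the function $\psi\cdot(w-\frac1R)_+$ is
supported in ${\cal Z}$, so it is an admissible test function. Let $\int'$ denote integration in
$(t,y)$ combined with averaging in $\zeta$, and let $\nabla$ now refer to $(t,y,\zeta)$. Over one
period we have
$$
\frac1\delta\int|\nabla w|^2\,dyd\zeta=\beta,\qquad
\frac1\delta\int_{\{w<1/R\}}|\nabla w|^2\,dyd\zeta=\frac\beta R .
$$
Therefore, by (\ref{flat}), the equation for $v_R$ gives
\begin{equation}\label{test}
\int'\Big(w\nabla v_R\cdot\nabla\psi-v_R\nabla\psi\cdot\nabla w+\nabla(\psi v_R)\cdot\nabla w
+(zv_R-g_R)\psi w\Big)=o(1).
\end{equation}
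Since $w=1$ for $|y|\ge\delta/2$, the second term tends to zero, and in the first and the last terms
$w$ can be replaced with $1$.

Consider the third term. The function $w$ is harmonic in the annulus $\delta_0<\varrho<\delta/2$. On
the inner circle $v_R=0$. The outer circle has length $\pi\delta$, and there
$\partial_\varrho w=\beta/\pi$. So this term equals $\beta$ times the integral in $t$ of the mean
value of $\psi v_R$ over the outer circle. By the trace and Poincar\'e inequalities in the square
$|y|,|\zeta|<\delta/2$, this mean value differs from the mean value over the segment $y=0$ by at most
$C$ times the $L_2$ norm of $\nabla(\psi v_R)$ in the square. By scaling, $C$ is independent of
$\delta$. After integration in $t$ the error is $O(\sqrt\delta)$. So the third term tends to
$\beta\int_\R(\psi v)(t,0)\,dt$.

Thus (\ref{test}) shows that $v=(A_\eps+z)^{-1}g$. The normalized $L_2$ norm of $\omega$ outside
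${\cal F}\cap\{|t|\le t_*\}$ is small for large $t_*$ and $R$. Hence
$$
\langle f_R,(A_\Omega+z)^{-1}g_R\rangle\to(f,(A_\eps+z)^{-1}g)\qquad\text{for all }z>0 .
$$
In addition, $\langle f_R,A_\Omega^{-m-1}g_R\rangle\le C$ by (\ref{bar}). It remains to apply (L) to
$k_R(\tau)=\langle f_R,e^{-\tau A_\Omega}g_R\rangle$.
\QED

We record one more consequence of the symmetry. Fix $\theta\in(0,1)$ and a square ${\cal Q}$ of side
$4\theta$ in the $(t,y)$-plane. Let $R$ be large, and let the coordinates $(t,y)$ of a point
$x\in{\cal F}$ lie within $\theta/2$ of the center of ${\cal Q}$. The ball $B_\theta(x)$ projects
into ${\cal Q}$, it has size $O(\theta)$ in the other $n-2$ directions, and $\delta<\theta$. Hence,
for every $G$-invariant $W\ge0$,
\begin{equation}\label{mean}
\frac1{|B_\theta|}\int_{B_\theta(x)}W\le\frac{c_2}{|{\cal Q}|}\,\langle W,\one_{\cal Q}\rangle,
\qquad c_2=c_2(n).
\end{equation}

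\bigskip\noindent
{\bf Step 5. A minimization problem.} Put $\alpha_0=\Lambda^{-1/(2-p)}$. By Lemma \ref{L:gs} and
(\ref{ker}), there is $c_3$ such that
\begin{equation}\label{c3}
F+A_S^{-m}F\le c_3e^{-|t|/2}\qquad\text{for all }F\in{\cal M}\text{ with }
\mathfrak t(F)\in I_1\cup I_2 .
\end{equation}
We fix $M\ge1$ so large that
\begin{equation}\label{M}
M\ge4c_3,\qquad\alpha_0M\ge8(4\alpha_0c_2c_3)^{q-1}.
\end{equation}
For every $\eps$ we now choose $R=R(\eps)\ge1/\eps$ so large that, for all fins and both equations:
\begin{itemize}
\item the error in Lemma \ref{L:hom} and the terms $O(R^{-1/2})$ in (\ref{flat}) are at most $\eps^2$
in absolute value;
\item $\|h_0(1-\overline{\one_{\cal Z}})\|_{L_2(\Pi_\eps)}\le\eps^2$.
\end{itemize}

We will prove the following statement, which gives one pair of solutions for each fin and so implies
Theorem \ref{T:main}.

\smallskip\noindent
{\bf Claim.} {\em For small $\eps$ and all $|\lambda|\le\lambda_0$, equation (\ref{fix}) has a
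bounded sign-changing solution with $\sup_{\Omega\setminus{\cal F}}|u|<\sup_\Omega|u|$.}

\smallskip\noindent
It is enough to take an arbitrary sequence $\eps\to0$, with arbitrary $\lambda=\lambda(\eps)$, and to
find such solutions along a subsequence. We omit the index $\eps$.

For a symmetric $2\times2$ matrix $a$ define
$$
\Phi(a)=\max_{0\le\alpha_1,\alpha_2\le2\alpha_0}\Big\{\frac{\alpha_1^p+\alpha_2^p}p
-\frac12\big(a_{11}\alpha_1^2-2a_{12}\alpha_1\alpha_2+a_{22}\alpha_2^2\big)\Big\}.
$$
This function is continuous. For $a=\Lambda I$ the maximum point $(\alpha_0,\alpha_0)$ is unique,
interior and nondegenerate. So near $\Lambda I$ both $\Phi$ and the maximum point are smooth in $a$.
Put ${\cal L}(a)=2\Lambda-a_{11}-a_{22}+2a_{12}$. Taking $\alpha_1=\alpha_2=\alpha_0$, we get
\begin{equation}\label{Phi}
\Phi(a)\ge\Phi(\Lambda I)+\tfrac12\alpha_0^2\,{\cal L}(a)\qquad\text{for all }a .
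\end{equation}
Near $\Lambda I$ the two sides differ by $O(|a-\Lambda I|^2)$.

Let ${\cal X}$ be the set of $G$-invariant functions $f$ on $\Omega$ such that $0\le f\le\omega$ and
$\langle f^p,1\rangle\le1$. We minimize
$$
{\cal E}(f_1,f_2)=\Phi(a),\qquad a_{ij}=\langle f_i,Kf_j\rangle,
$$
over all pairs $(f_1,f_2)\in{\cal X}^2$ satisfying the linear constraints
\begin{equation}\label{con}
\int_{\Pi_\eps}(t-\min I_i)\bar f_i\ge0,\quad\int_{\Pi_\eps}(\max I_i-t)\bar f_i\ge0\quad(i=1,2),
\qquad\int_{\Pi_\eps}y\,\bar f_1\ge0 .
\end{equation}
This set is weak-$*$ compact, and ${\cal E}$ is weak-$*$ continuous on it. So a minimizer
$(f_1,f_2)$ exists.

\smallskip
{\em Upper bound.} Let $F_1^\circ,F_2^\circ\in{\cal M}$ be any two functions with barycenters at the
midpoints of $I_1,I_2$. Place $F_1^\circ$ in the upper strip of $\Pi_\eps$ and $F_2^\circ$ in the
lower one, and put $g_i=(1-\eps^2)F_i^\circ\one_{{\cal Z}\cap{\cal F}}$. By (\ref{c3}), (\ref{M}) and
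the choice of $R$, we have $g_i\in{\cal X}$ and $\|\bar g_i-F_i^\circ\|_{L_2}=O(\eps^2)$. The
constraints (\ref{con}) hold for small $\eps$. By Lemmas \ref{L:hom} and \ref{L:layer},
$$
\langle g_i,Kg_j\rangle=\Lambda\delta_{ij}+\eps\int_\R N_{ij}\,\rho[F_i^\circ,F_j^\circ]\,dt+o(\eps).
$$
Hence ${\cal E}(g_1,g_2)=\Phi(\Lambda I)+\frac12\alpha_0^2\eps\Psi(F_1^\circ,F_2^\circ)+o(\eps)$. By
(\ref{Phi}), the matrix $a$ of the minimizer satisfies
\begin{equation}\label{up}
{\cal L}(a)\le\eps\,\Psi(F_1^\circ,F_2^\circ)+o(\eps).
\end{equation}

\smallskip
{\em The limit of minimizers.} Put $a^0_{ij}=\sum_{k=1}^2(\bar f_i^{\,k},A_S^{-m}\bar f_j^{\,k})$.
The same lemmas give $a=a^0+O(\eps)$. By Jensen's inequality, $\|\bar f_i\|_{L_p}\le1+O(\eps^2)$.
Since $p<2$,
\begin{equation}\label{a0}
a^0_{ii}\le\Lambda\sum\nolimits_k\|\bar f_i^{\,k}\|_{L_p}^2\le\Lambda+O(\eps^2),\qquad a^0_{12}\ge0 .
\end{equation}
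Now (\ref{up}) forces $a^0\to\Lambda I$, and so $a\to\Lambda I$.

Along a subsequence, $\bar f_i^{\,k}\rightharpoonup F_i^k$ in $L_p(S)$. These functions are dominated
by $3Me^{-|t|/32}$. So by (\ref{ker}) we can pass to the limit in $a^0$, and also in (\ref{con}). We
obtain
$$
\Lambda=\sum\nolimits_k(F_i^k,A_S^{-m}F_i^k)\le\Lambda\sum\nolimits_k\|F_i^k\|^2_{L_p},\qquad
\sum\nolimits_k\|F_i^k\|_{L_p}^p\le1 .
$$
As $p<2$, one of the functions $F_i^1,F_i^2$ vanishes, and the other one belongs to ${\cal M}$. We
call the latter $F_i$. The last constraint in (\ref{con}) shows that $F_1$ lives in the upper strip.
Since $a^0_{12}\to0$ and the kernel (\ref{ker}) is positive, $F_2$ lives in the lower one. The other
constraints give $\mathfrak t(F_i)\in I_i$.

The $L_p$ norms converge. So the convergence is strong in $L_p$, and by boundedness also in $L_2$.
Lemmas \ref{L:hom} and \ref{L:layer}, together with (\ref{a0}), now give
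$$
{\cal L}(a)={\cal L}(a^0)+\eps\,\Psi(F_1,F_2)+o(\eps)\ge\eps\,\Psi(F_1,F_2)+o(\eps).
$$
We compare this with (\ref{up}), taking for $F_i^\circ$ the translates of $F_i$. By Lemma
\ref{L:trap}, each $\mathfrak t(F_i)$ is an interior point of $I_i$. Consequently, {\em all
inequalities in (\ref{con}) are strict for small $\eps$.}

\bigskip\noindent
{\bf Step 6. The minimizer gives a solution.} Let $(\alpha_1,\alpha_2)$ be the maximum point in the
definition of $\Phi(a)$, so that $\alpha_i\to\alpha_0$. Put
$$
u=K(\alpha_1f_1-\alpha_2f_2).
$$
Stationarity in $\alpha_1,\alpha_2$ means that
\begin{equation}\label{Neh}
\langle f_1,u\rangle=\alpha_1^{p-1},\qquad\langle f_2,-u\rangle=\alpha_2^{p-1}.
\end{equation}
The set ${\cal X}$ is convex, and the constraints (\ref{con}) are not active. Differentiating
${\cal E}$ along segments, we obtain
\begin{equation}\label{VI}
\langle g,u\rangle\le\langle f_1,u\rangle,\qquad\langle g,-u\rangle\le\langle f_2,-u\rangle
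\qquad\text{for all }g\in{\cal X}.
\end{equation}
To remove the constraint $f_i\le\omega$ we show that, for small $\eps$,
\begin{equation}\label{key}
|u|^{q-1}\le\tfrac12\alpha_0\,\omega\qquad\text{in }\Omega .
\end{equation}

By Lemma \ref{L:bar},
\begin{equation}\label{far}
|u|\le CM(h+R^{2m}\eta).
\end{equation}
Since $q>2$, we have $(R^{2m}\eta)^{q-1}=o(\eta)$, and $h^{q-1}/h$ is small where $h$ is small. So
(\ref{key}) holds outside ${\cal F}\cap\{|t|\le t_*\}$, for some $t_*$ independent of $\eps$.

In the remaining region we need a bound independent of $M$. Let $W=A_\Omega^{-m}(f_1+f_2)\ge0$. By
(\ref{bar}), $|u|\le2\alpha_0W+o(1)$ uniformly, and
$-\Delta W=A_\Omega^{1-m}(f_1+f_2)\le CM$ in $\Omega$. The extension of $W$ by zero satisfies
$-\Delta W\le CM$ in $\R^n$. Take points $x_\eps\in{\cal F}$ whose coordinates $(t,y)$ converge to
$(t_0,y_0)$. Let ${\cal Q}$ be the square of side $4\theta$ centered at $(t_0,y_0)$. The mean value
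inequality and (\ref{mean}) give
$$
W(x_\eps)\le\frac{c_2}{|{\cal Q}|}\,\langle f_1+f_2,A_\Omega^{-m}\one_{\cal Q}\rangle+CM\theta^2 .
$$
A fixed multiple of $\one_{\cal Q}$ does not exceed $\omega$ in $\Omega$, so Lemma \ref{L:hom} (with
$\lambda=0$) and Lemma \ref{L:layer} apply to this scalar product. By (\ref{c3}), its upper limit is
at most $|{\cal Q}|\,c_3e^{\theta-|t_0|/2}$. Letting $\theta\to0$, we get
$\limsup W(x_\eps)\le c_2c_3e^{-|t_0|/2}$. Hence, for small $\eps$,
$$
|u|\le4\alpha_0c_2c_3e^{-|t|/2}\qquad\text{in }\ {\cal F}\cap\{|t|\le t_*\}.
$$
In this region $\omega\ge\frac M4e^{-|t|/8}$, so (\ref{M}) gives (\ref{key}).

Let $U=\langle u_+^q,1\rangle^{1/q}$. By (\ref{Neh}) and H\"older's inequality,
\begin{equation}\label{Hol}
\alpha_1^{p-1}=\langle f_1,u\rangle\le U .
\end{equation}
Since $(p-1)(q-1)=1$, it follows from (\ref{Hol}) and (\ref{key}) that
$$
g:=(u_+/U)^{q-1}\le u_+^{q-1}/\alpha_1\le\omega .
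$$
Thus $g\in{\cal X}$, and $\langle g,u\rangle=U$. By (\ref{VI}), equality holds in (\ref{Hol}).
Therefore $f_1=g$ and $U=\alpha_1^{p-1}$, that is, $\alpha_1f_1=u_+^{q-1}$. In the same way,
$\alpha_2f_2=u_-^{q-1}$.

So $u$ is a bounded sign-changing solution of (\ref{fix}). Since $\bar f_1^{\,1}\to F_1\ne0$, we have
$\sup u\ge c$. On the other hand, $u\to0$ uniformly on $\Omega\setminus{\cal F}$ by (\ref{far}). This
proves the Claim and Theorem \ref{T:main}.
\QED

\section{The Pohozaev obstruction for Navier Laplacians}\label{S:Poh}

In this section $m>0$ is arbitrary, and $\gamma_\tau f=\partial_{\bf n}e^{-\tau A_\Omega}f$ on
$\partial\Omega$. The boundary density in the following identity is the analog of the function $\rho$
from Step 1. For $m<1$ the identity is a semigroup form of those in \cite{BBGT,Res}. As in
\cite{BBGT}, we derive it from eigenfunction expansions.

\begin{Lemma}\label{L:Poh}
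Let $f\in H^1_0(\Omega)$ and $u=A_\Omega^{-m}f$. Then
\begin{multline}\label{Poh}
2\int_\Omega f\,x\cdot\nabla u\,dx+(n-2m)\int_\Omega fu\,dx\\
=-\frac1{\Gamma(m)}\int_{\partial\Omega}(x\cdot{\bf n})\int_0^\infty\!\!\int_0^\infty
(\tau+\sigma)^{m-1}\gamma_\tau f\,\gamma_\sigma f\,d\tau d\sigma\,dS .
\end{multline}
\end{Lemma}

\proof
The trace inequality gives
$\|\gamma_\tau f\|_{L_2(\partial\Omega)}\le C\tau^{-1/4}e^{-c\tau}\|f\|_{H^1}$. So both sides are
continuous on $H^1_0(\Omega)$, and we may assume that $f=\sum f_j\varphi_j$ is a finite sum. Put
$$
{\cal D}=x\cdot\nabla+\frac n2,\qquad{\cal D}_{ij}=(\varphi_i,{\cal D}\varphi_j)=-{\cal D}_{ji},\qquad
{\cal B}_{ij}=\int_{\partial\Omega}(x\cdot{\bf n})\,\partial_{\bf n}\varphi_i\,
\partial_{\bf n}\varphi_j\,dS .
$$
Since $-\Delta{\cal D}\varphi_j=\lambda_j{\cal D}\varphi_j+2\lambda_j\varphi_j$, Green's formula
yields ${\cal B}_{ij}=(\lambda_j-\lambda_i){\cal D}_{ij}+2\lambda_j\delta_{ij}$. The right-hand side
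of (\ref{Poh}) equals
$$
-\sum_{i,j}f_if_j\,{\cal B}_{ij}\,\frac{\lambda_i^{-m}-\lambda_j^{-m}}{\lambda_j-\lambda_i},
$$
where the fraction is read as $m\lambda_j^{-m-1}$ if $\lambda_i=\lambda_j$. Substituting
${\cal B}_{ij}$, we get
$$
\sum_{i,j}f_if_j(\lambda_j^{-m}-\lambda_i^{-m}){\cal D}_{ij}-2m\sum_j\lambda_j^{-m}f_j^2
=2(f,{\cal D}u)-2m(f,u),
$$
which is the left-hand side.
\QED

The next statement, together with Theorem \ref{T:main}, proves Theorem \ref{T:iff}. It also shows
that for $\lambda=0$ and $q\ge\mstar$ the solutions in Theorem \ref{T:main} have to change sign. For
$m\le1$ and for integer $m$ it is essentially known, see the references in the Introduction. We
include a short proof covering all cases.

\begin{Theorem}\label{T:non}
Let $0<m<\frac n2$, $q\ge\mstar$, and let $u$ be a bounded solution of (\ref{P0}) in a smooth
star-shaped domain.

i) If $u\ge0$, then $u=0$.

ii) If $m\le1$, then $u=0$.
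\end{Theorem}

\proof
Put $f=|u|^{q-2}u$. For $\mu\le1$ the form $Q^N_{\mu,\Omega}$ is a Dirichlet form, and $f$ is a
Lipschitz function of $u$ vanishing at zero. So $u\in{\rm Dom}(Q^N_{\mu,\Omega})$ implies
$f\in{\rm Dom}(Q^N_{\mu,\Omega})$, and then $u\in{\rm Dom}(Q^N_{\mu+2m,\Omega})$. After finitely many
steps we get $u,f\in H^1_0(\Omega)$. The left-hand side of (\ref{Poh}) equals
$$
\Big(n-2m-\frac{2n}q\Big)\int_\Omega|u|^q\,dx\ge0 .
$$
Let $\Sigma$ be the nonempty open part of $\partial\Omega$ where $x\cdot{\bf n}>0$.

$i)$ If $u\ge0$ and $u\ne0$, then $\gamma_\tau f<0$ by the Hopf lemma. So the right-hand side of
(\ref{Poh}) is negative, a contradiction.

$ii)$ The case $m=1$ is Proposition \ref{P:Poh}. For $m<1$ we have
$\Gamma(1-m)(\tau+\sigma)^{m-1}=\int_0^\infty z^{-m}e^{-z(\tau+\sigma)}dz$. So the right-hand side of
(\ref{Poh}) equals
$$
-\frac{\sin\pi m}\pi\int_0^\infty z^{-m}\int_{\partial\Omega}(x\cdot{\bf n})\,
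\big|\partial_{\bf n}(A_\Omega+z)^{-1}f\big|^2\,dS\,dz .
$$
Hence $\partial_{\bf n}(A_\Omega+z)^{-1}f=0$ on $\Sigma$ for all $z>0$. This is a meromorphic
function of $z$ with values in $L_2(\Sigma)$, so all its residues vanish. Thus the projection of $f$
onto each eigenspace of $A_\Omega$ has zero Cauchy data on $\Sigma$. By unique continuation all these
projections vanish, and $u=0$.
\QED

\end{document}
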